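\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\NULL}{\mathcal N}
\newcommand{\MEAGER}{\mathcal M}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\nm}{\mathtt{nm}}
\newcommand{\nn}{\mathtt{nn}}
\newcommand{\cn}{\mathtt{cn}}
\newcommand{\sk}{\mathtt{sk}}
\newcommand{\yy}{\mathbf y}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poss}{poss}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\subjclass[2020]{03E17; 03E35; 03E40}
\title[A short creature construction]{A short creature construction for\\
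five cardinal characteristics in Cicho\'n's diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fischer, Goldstern, Kellner and Shelah
that
\[
\aleph_1=\mathfrak d=\cov(\NULL)<\non(\MEAGER)<\non(\NULL)<\cof(\NULL)<2^{\aleph_0}
\]
can be forced over a model of CH, with any prescribed values satisfying
$\kappa^{\aleph_0}=\kappa$. The proof applies unchanged when $\non(\MEAGER)$ and
$\non(\NULL)$ are interchanged. It needs only one fusion argument.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The result and its earlier proofs}
Write $\MEAGER$ and $\NULL$ for the meager and the null ideal. If
$\mathfrak d=\cov(\NULL)=\aleph_1$, then the only entries of Cicho\'n's diagram
that can exceed $\aleph_1$ are
\[
\non(\MEAGER)=\cof(\MEAGER),\qquad \non(\NULL),\qquad \cof(\NULL),\qquad 2^{\aleph_0}.
\]
Fischer, Goldstern, Kellner and Shelah \cite{FGKS} showed that, over a model of
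CH, these four can be given any values $\kappa=\kappa^{\aleph_0}$ that respect
the diagram. We reprove this as Theorem~\ref{thm:main}, which contains both
their main theorem and the variant in their last section.

The usual iterations are of no help here. Countable support keeps the continuum
at most $\aleph_2$, and finite support adds Cohen reals. The proof in
\cite{FGKS} uses the creature forcing of Ros{\l}anowski and Shelah \cite{RS},
continuing work of Kellner and Shelah \cite{KS09,KS12}. Goldstern and Klausner
\cite{GK} made the construction modular, simplified two of its norms and added
localisation cardinals; their framework was developed further in \cite{CKM}.
The proof in \cite{GK} is the simplest earlier one that we know. It retains
grids of creatures on sublevels, halving parameters, and a Sacks-like factor
with a Ramsey-theoretic norm and a partition of the levels common to all its
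indices. None of these occurs below. In particular, the Sacks-like factor, which
in \cite{GK} could not be replaced by a countable support product, becomes a
countable support product of Silver forcing.

\subsection{An informal overview}
As in \cite{FGKS}, there are four types of indices, and each index $\alpha$ gets
a generic real $\yy_\alpha$.
\begin{itemize}
\item Type $\nm$ adds an eventually different real, to increase $\non(\MEAGER)$.
\item Type $\nn$ adds a null set covering old reals, to increase $\non(\NULL)$.
\item Type $\cn$ adds a real escaping old slaloms, to increase $\cof(\NULL)$.
\item Type $\sk$ adds a Silver real, to increase $2^{\aleph_0}$.
\end{itemize}
The $\nm$ part is ``lim-inf'': a condition has to leave much freedom at almost
every even level. The other types are ``lim-sup'': each index needs freedom only
at infinitely many odd levels. Three observations make the proof short.

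\emph{Width can be traded for density.} A lim-inf creature is essentially a
subset of a finite cube $W^u$, where $u$ is a set of indices, and we bound the
product of $|u|$ and $\log(1/\text{density})$. Bigness is then the pigeonhole
principle, and the chain condition follows from the Cauchy--Schwarz inequality.
Halving needs no extra data. After dummy indices have been added to $u$, all
creatures that keep them are very dense, so fixing the dummy values restores a
large norm.

\emph{One fusion is enough.} We prove continuous reading in a form where the
$i$-th name depends on at most $i$ lim-sup creatures. The upper bounds for
$\cof(\NULL)$ and $\non(\MEAGER)$, each of which has its own fusion in
\cite{FGKS}, follow in a few lines.

\emph{The upper bound for $\non(\NULL)$ is a finite problem.} We do not build a
name for a real avoiding a given null set. We only arrange that certain finite
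unions of clopen sets are not the whole space, and apply compactness.

\subsection*{Annotated contents}
\noindent\textbf{Part 1} sets up the forcing.
\begin{description}
\item[Section~\ref{sec:def}] The definition of $\QQ$.
\item[Section~\ref{sec:basic}] Two operations on conditions, and the $\aleph_2$-cc.
\item[Section~\ref{sec:reading}] Bigness and halving give continuous reading.
\end{description}
\noindent\textbf{Part 2} computes the cardinal characteristics.
\begin{description}
\item[Section~\ref{sec:main}] The main theorem; the values of $\mathfrak d$ and
$2^{\aleph_0}$; upper bounds for $\cof(\NULL)$ and $\non(\MEAGER)$.
\item[Section~\ref{sec:nm}] The lower bound for $\non(\MEAGER)$.
\item[Section~\ref{sec:nncn}] Lower bounds for $\non(\NULL)$ and $\cof(\NULL)$;
the value of $\cov(\NULL)$.
\item[Section~\ref{sec:count}] The upper bound for $\non(\NULL)$.
\end{description}

\subsection{Credits and quoted results}
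The four types, modesty and the $\nn$-norm are taken from \cite{FGKS}. So are
Lemma~\ref{lem:inter} and the idea of removing the dependence on one level after
another by intersecting sets of positive measure. Bigness and halving go back to
\cite{RS}. Creatures spanning finitely many indices and the ``decide or halve''
alternative appear in \cite{KS12}, and Corollary~\ref{cor:big} is a version of
the rapid reading found there. The $\cn$-creatures are of the kind used for
localisation cardinals in \cite{GS,GK}. The argument by accepting and rejecting
follows the pattern of Galvin and Prikry \cite{GP}.

No result of these papers is assumed. Beyond basic forcing theory we use only
the following classical theorems of ZFC; see \cite[Chapter~2]{BJ}. A
\emph{slalom} is a sequence $\sigma$ of sets $\sigma(n)\subseteq\omega$ with
$|\sigma(n)|\le2^n$. It \emph{captures} $x\in\omega^\omega$ if
$x(n)\in\sigma(n)$ for almost all (that is, all but finitely many) $n$.

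\begin{fact}\label{fact:zfc}\
\begin{enumerate}
\item \textup{(Fremlin)} $\cof(\MEAGER)=\max(\mathfrak d,\non(\MEAGER))$.
\item \textup{(Bartoszy\'nski, Miller)} $\non(\MEAGER)$ is the least size of a
set $Y\subseteq\omega^\omega$ such that each $x\in\omega^\omega$ agrees
infinitely often with some member of $Y$.
\item \textup{(Bartoszy\'nski)} $\cof(\NULL)$ is the least size of a set of
slaloms such that each $x\in\omega^\omega$ is captured by one of them.
\end{enumerate}
\end{fact}

\section{The forcing $\QQ$}\label{sec:def}

\subsection{Indices and parameters}
Let $\Xi$ be the disjoint union of uncountable sets $\Xi_\nm$, $\Xi_\nn$,
$\Xi_\cn$ and $\Xi_\sk$, the \emph{indices} of the four types. Indices outside
$\Xi_\nm$ are \emph{lim-sup indices}. Put $P_0=2$, and for each \emph{level}
$n\in\omega$ let
\begin{align*}
L_n&=P_n^3, & B_n&=2^{L_n}, & K_n&=2^{2^{(n+3)L_n}},\\
W_n&=2^nB_n^{K_n}, & Z_n&=2^{K_nW_n}, & P_{n+1}&=P_n^2Z_n.
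\end{align*}
We identify $W_n$ with $\{0,\dots,W_n-1\}$. The numbers $Z_n$ and $P_n$ will
bound the number of possibilities at and below level $n$. Clearly
$P_n\ge2\cdot4^n$, and
\begin{equation}\label{eq:P}
P_n\ge(n+1)2^{n+1}\ge n+2,\qquad P_{n+1}\ge P_n^2+Z_n+1.
\end{equation}

\subsection{Lim-sup creatures}
\begin{definition}\label{def:limsup}
Let $n$ be odd. A \emph{creature} of type $\nn$, $\cn$ or $\sk$ at level $n$ is
a nonempty subset $A$ of the following set $X$, with the following norm.
\begin{itemize}
\item[$\nn$:] $X$ is the family of subsets of $W_n$ of size $2^{-n}W_n$. Let
$\varphi(A)$ be the least size of a subset of $W_n$ that is contained in no
member of $A$, and let $\nor(A)=\log_{B_n}\varphi(A)$.
\item[$\cn$:] $X=W_n$, and $\nor(A)=\log_{B_n}|A|$.
\item[$\sk$:] $X=\{0,1\}$. The norm of $X$ is $n$, and singletons have norm $0$.
\end{itemize}
\end{definition}
In each case $\nor(X)\ge n$. Note that $\varphi(\emptyset)=0$ and
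$\varphi(A\cup A')\le\varphi(A)+\varphi(A')$, since the union of witnesses for
$A$ and for $A'$ is a witness for $A\cup A'$.

\subsection{Lim-inf creatures}
\begin{definition}
Let $n$ be even and $S\subseteq\Xi_\nm$. Consider pairs $(u,A)$ where
$u\subseteq S$ is finite and $A$ is a nonempty set of functions from $S$ to
$W_n$, all of which agree outside $u$. The \emph{density} and the \emph{weight}
of such a pair are
\[
\den(u,A)=\frac{|A|}{W_n^{|u|}},\qquad
\wt(u,A)=(|u|+1)\Bigl(1+\log_{B_n}\frac1{\den(u,A)}\Bigr).
\]
The pair is a \emph{creature on $S$} at level $n$ if
$2^{2^k}\wt(u,A)\le K_n$ for some $k\in\omega$. The largest such $k$ is its
\emph{norm}.
\end{definition}
Thus doubling the weight lowers a norm $k\ge1$ by at most $1$, and quadrupling
it lowers a norm $k\ge2$ by at most $1$. A pair $(\emptyset,\{a\})$ has weight
$1$ and norm $(n+3)L_n$.

\begin{lem}\label{lem:creature}
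Let $(u,A)$ be a creature of norm $k$ at the even level $n$.
\begin{enumerate}
\item If $\alpha\in u$, then two distinct members of $A$ differ only at $\alpha$.
\end{enumerate}
Suppose that $k\ge1$, and put $\lambda=2^{2^{k-1}}$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $A'\subseteq A$ and $|A'|\ge|A|/B_n$, then $(u,A')$ is a creature of
norm $\ge k-1$.
\item A pair $(u',A')$ with $|u'|+1=\lambda(|u|+1)$ and with the same density as
$(u,A)$ is a creature of norm $\ge k-1$.
\item If $(u',A')$ is any creature at level $n$ with $u'\supseteq u$ and
$|u'|+1\ge\lambda(|u|+1)$, then $(u,A'')$ is a creature of norm $\ge k-1$ for
some $A''\subseteq A'$.
\end{enumerate}
\end{lem}
\begin{proof}
If (1) failed, the density would be at most $1/W_n\le B_n^{-K_n}$, and the
weight would exceed $K_n$. In (2) the weight at most doubles. In (3) it is
multiplied by $\lambda$, and $\lambda^2=2^{2^k}$.

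For (4), partition $A'$ according to the values on $u'\setminus u$ and let $A''$
be a largest class. Then $\den(u,A'')\ge\den(u',A')$, so
$\lambda\wt(u,A'')\le\wt(u',A')\le K_n$.
\end{proof}

\subsection{The conditions and their order}
\begin{definition}\label{def:Q}
A condition $p\in\QQ$ consists of
\begin{itemize}
\item a countable set $\supp(p)\subseteq\Xi$;
\item for each even $n$, a creature $(u^p_n,p(n))$ on $\supp(p)\cap\Xi_\nm$ at
level $n$, whose norm is denoted by $\nor(p,n)$;
\item for each odd $n$ and each lim-sup index $\alpha\in\supp(p)$, a creature
$p(\alpha,n)$ of the type of $\alpha$ at level $n$.
\end{itemize}
We require:
\begin{itemize}
\item[(a)] $\nor(p,n)/L_n\to\infty$ as $n$ runs through the even numbers;
\item[(b)] each $\alpha\in\supp(p)\cap\Xi_\nm$ lies in $u^p_n$ for almost all
even $n$;
\item[(c)] for each lim-sup index $\alpha\in\supp(p)$, the norms of the
$p(\alpha,n)$ are unbounded.
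\end{itemize}
\end{definition}
For odd $n$ put $p(n)=\prod_\alpha p(\alpha,n)$. At every level, $p(n)$ is now a
set of functions defined on indices. Let
\[
[p]=\prod_{n\in\omega}p(n),\qquad \poss(p,{<}h)=\prod_{n<h}p(n).
\]
For $y\in[p]$ we write $y_\alpha(n)$ instead of $y(n)(\alpha)$.

\begin{definition}
We write $q\le^hp$ if $\supp(q)\supseteq\supp(p)$, every member of every $q(n)$
restricts to a member of $p(n)$, and $u^q_n\supseteq u^p_n$ for all even
$n\ge h$. We let $q\le p$ if $q\le^hp$ for some $h$.

We say that $q\le p$ \emph{agrees with $p$ below $h$} if restriction is a
bijection from $q(n)$ onto $p(n)$ for all $n<h$, and $u^q_n=u^p_n$ for all even
$n<h$. In this case the new indices have fixed values below $h$, and we identify
$\poss(q,{<}h)$ with $\poss(p,{<}h)$.
\end{definition}
All these relations are transitive. The condition with empty support is the
weakest one.

\section{First properties of $\QQ$}\label{sec:basic}

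\subsection{Freezing and widening}
Let $F$ be a finite set of levels and $s\in\prod_{n\in F}p(n)$. We obtain
$p\wedge s$ from $p$ by \emph{freezing} the levels $n\in F$: we replace $p(n)$
by $\{s(n)\}$ and, for even $n$, we replace $u^p_n$ by $\emptyset$. Finitely
many levels do not matter for (a)--(c), so $p\wedge s$ is a condition, and
$p\wedge s\le p$.

Next suppose that $\nor(p,n)\ge1$ for all even $n\ge h$. A \emph{widening} $p'$
of $p$ from $h$ on is obtained as follows. Add distinct new indices
$\beta_0,\beta_1,\ldots\in\Xi_\nm$ to the support. For even $n<h$ let
$v_n=\emptyset$. For even $n\ge h$ let
\[
\lambda_n=2^{2^{\nor(p,n)-1}},\qquad
v_n=\{\beta_i: i<(\lambda_n-1)(|u^p_n|+1)\}.
\]
Put $u^{p'}_n=u^p_n\cup v_n$, and let $p'(n)$ consist of all extensions of
members of $p(n)$ that are $0$ at the $\beta_i\notin v_n$. The odd levels are
unchanged. By Lemma~\ref{lem:creature}(3) the norms drop by at most $1$, and (b)
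holds because $\lambda_n\to\infty$. So $p'$ is a condition, $p'\le^0p$, and $p'$
agrees with $p$ below $h$.

Any index can be put into the support: for type $\nm$ we widen, and for the
other types we use the creatures $X$ of Definition~\ref{def:limsup}. Any level
can be frozen. Hence a generic filter $G$ determines values $\yy_\alpha(n)$, for
all even $n$ if $\alpha\in\Xi_\nm$ and for all odd $n$ otherwise. Each $p$
forces that the $n$-th level of $\yy$, restricted to $\supp(p)$, lies in $p(n)$.

\subsection{The chain condition}
\begin{lem}\label{lem:cc}
If CH holds, then $\QQ$ has the $\aleph_2$-cc.
\end{lem}
\begin{proof}
Given $\aleph_2$ conditions, we may assume that their supports form a
$\Delta$-system with root $\Delta$. Map each support injectively into $\omega$.
There are only $2^{\aleph_0}=\aleph_1$ possibilities for the resulting copy of
the condition, the types of its indices and the restriction of the map to
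$\Delta$. So for two of the conditions, $p$ and $q$, a type-preserving bijection
of the supports fixes $\Delta$ pointwise and carries $p$ to $q$.

We define a common extension $r$ on $\supp(p)\cup\supp(q)$. At lim-sup indices
we copy $p$ and $q$. For even $n$ with $\nor(p,n)\ge2$ let
$u^r_n=u^p_n\cup u^q_n$ and
\[
r(n)=\{a\cup b: a\in p(n),\ b\in q(n),\ a\restriction\Delta=b\restriction\Delta\}.
\]
Let $v=u^p_n\cap\Delta=u^q_n\cap\Delta$. Each $e\colon v\to W_n$ has the same
number $m_e$ of extensions in $p(n)$ as in $q(n)$. By the Cauchy--Schwarz
inequality,
\[
|r(n)|=\sum_em_e^2\ge|p(n)|^2/W_n^{|v|}.
\]
As $|u^r_n|=2|u^p_n|-|v|$, the new density is at least the square of the old
one. So the weight at most quadruples, and $\nor(r,n)\ge\nor(p,n)-1$. At the
finitely many other even levels use $(\emptyset,\{a\cup b\})$, where $a\in p(n)$
and $b$ is its copy in $q(n)$.
\end{proof}

\subsection{Modest conditions and local functions}
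A condition $p$ is \emph{modest below $h$} if for each odd $n<h$ at most one
$p(\alpha,n)$ is not a singleton. Then $|p(n)|\le Z_n$ for all $n<h$ (for even
$n$ because $|u^p_n|\le K_n$), and therefore
\[
|\poss(p,{<}h)|\le P_h.
\]
We call $p$ \emph{modest} if it is modest below every $h$ and $\nor(p,n)\ge1$
for all even $n$. An odd level $n$ of a modest $p$ is \emph{active} if some
$p(\alpha,n)$ is not a singleton. We then identify $p(n)$ with $p(\alpha,n)$,
and call $n$ an $\nn$-, $\cn$- or $\sk$-level according to the type of $\alpha$.

A function $f$ on a product $\prod_nA_n$ \emph{depends only on} a set $F$ of
levels if $f(y)$ is determined by $y\restriction F$. It then \emph{ignores} the
other levels. It is \emph{local} if $F$ can be taken finite. For modest $p$, a
local function $f$ on $[p]$ has finite range and is a function of finitely many
of the values $y_\alpha(n)$. So $f(\yy)$ makes sense whenever $p\in G$.

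\section{Bigness, halving and continuous reading}\label{sec:reading}

\subsection{Bigness}
Fix a modest condition $q$; the types of levels will refer to $q$. For
$A\subseteq q(n)$ let $\varphi_n(A)=\varphi(A)$ if $n$ is an $\nn$-level, and
$\varphi_n(A)=|A|$ otherwise. Each $\varphi_n$ is subadditive.

\begin{definition}
A \emph{box} is a product of nonempty sets $A_n\subseteq q(n)$ with $A_n=q(n)$
at all $\sk$-levels. Shrinking $A_n$ to $A'_n$ \emph{costs a factor $c$} if
$\varphi_n(A'_n)\ge\varphi_n(A_n)/c$. A \emph{thinning} of $q$ is a box with
$\varphi_n(A_n)\ge\varphi_n(q(n))/B_n$ for all $n$.
\end{definition}
In a thinning all norms drop by at most $1$; at even levels this is
Lemma~\ref{lem:creature}(2). We may therefore regard a thinning as a condition
$q'\le^0q$, with the same support and the same sets $u_n$.

\begin{lem}\label{lem:big}
Let $f$ be a local function on a box that ignores the $\sk$-levels and has at
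most $2^{P_m}$ values. We can shrink the levels $n\ge m$, each at the cost of a
factor $2^{P_n^2}$, to get a box on which $f$ depends only on the levels
below~$m$.
\end{lem}
\begin{proof}
We work downwards. Suppose that $f$ depends only on the levels $\le n$, where
$n\ge m$. If $n$ is an $\sk$-level, there is nothing to do. Otherwise color
$a\in A_n$ by the function $s\mapsto f(s^\frown a)$ on $\prod_{l<n}A_l$. There
are at most $(2^{P_m})^{P_n}\le2^{P_n^2}$ colors. By subadditivity we can shrink
$A_n$ to one color class at the stated cost, and then $f$ depends only on the
levels below $n$.
\end{proof}

\begin{cor}\label{cor:big}
For each $m$ let $g_m$ be a local function on $[q]$ that has at most $2^{m+1}$
values and depends on at most $m+1$ of the $\sk$-levels. Then $q$ has a thinning
on which each $g_m$ depends only on the levels below $m$ and the $\sk$-levels.
\end{cor}
\begin{proof}
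Let $g^*_m(y)$ be the table of the values that $g_m$ takes as $y$ is changed in
all possible ways at those $\sk$-levels. Then $g^*_m$ ignores the $\sk$-levels,
and by \eqref{eq:P} it has at most $2^{(m+1)2^{m+1}}\le2^{P_m}$ values. Apply
Lemma~\ref{lem:big} to $g^*_0,g^*_1,\dots$ in turn. Level $n$ is shrunk at most
$n+1$ times, which costs a factor $2^{(n+1)P_n^2}\le B_n$.
\end{proof}

\subsection{Halving by widening}
Let $\tau$ be a name for an element of $V$.
\begin{definition}
A condition $r$ \emph{settles} $\tau$ if there is an $m$ such that each of the
finitely many conditions obtained from $r$ by freezing the even levels below $m$
decides $\tau$. For $s\in\poss(p,{<}h)$ we say that
\begin{itemize}
\item $p$ \emph{accepts} $(s,\tau)$ if $p\wedge s$ settles $\tau$;
\item $p$ \emph{rejects} $(s,\tau)$ if no $r\le^hp\wedge s$ settles $\tau$.
\end{itemize}
\end{definition}
The witness $m$ can always be increased, and if $r$ settles $\tau$, then so does
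every stronger condition. Hence acceptance and rejection both pass from $p$ to
any $q\le^0p$ that agrees with $p$ below $h$.

\begin{lem}\label{lem:step}
Let $s\in\poss(p,{<}h)$ and $j\in\omega$, and suppose that $\nor(p,n)\ge1$ for
all even $n\ge h$. Then some $q\le^0p$ agrees with $p$ below $h$, accepts or
rejects $(s,\tau)$, and satisfies
\[
\nor(q,n)\ge\min(\nor(p,n)-1,\ jL_n)\quad\text{for all even }n\ge h.
\]
\end{lem}
\begin{proof}
Let $p'$ be a widening of $p$ from $h$ on. If $p'$ rejects $(s,\tau)$, take
$q=p'$. Otherwise some $r\le^hp'\wedge s$ settles $\tau$, and we may assume that
$r$ is frozen below $h$.

Choose $m\ge h$ such that $\nor(r,n)\ge jL_n$ for all even $n\ge m$. For even
$n\in[h,m)$ we have $u^r_n\supseteq u^{p'}_n$. So by
Lemma~\ref{lem:creature}(4) we can replace the creature of $r$ at level $n$ by a
creature $(u^p_n,A'')$ with $A''\subseteq r(n)$ and with norm at least
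$\nor(p,n)-1$. Call the result $r'$. Only finitely many levels have changed, so
$r'\le r$, and $r'$ settles $\tau$. Moreover $r'\le^hp$.

Let $q$ have the support of $r'$ and be equal to $r'$ from level $h$ on. Below
$h$ give it the creatures of $p$, extended to the new indices by the values
fixed in $r'$. Then $q\le^0p$ agrees with $p$ below $h$ and has the required
norms. It accepts $(s,\tau)$, since $q\wedge s=r'$.
\end{proof}

\subsection{Continuous reading}
\begin{thm}\label{thm:read}
Let $(\tau_i)_{i\in\omega}$ be names for elements of $V$. Every condition has a
modest extension $p$ for which there are levels $0=h_0<h_1<\cdots$ and local
functions $f_i$ on $[p]$ such that:
\begin{enumerate}
\item $p$ forces $\tau_i=f_i(\yy)$;
\item if $i\le h_k$, then $f_i$ depends only on the even levels and the levels
below $h_k$;
\item $f_i$ depends on at most $i$ odd levels.
\end{enumerate}
\end{thm}
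In this situation we say that $p$ \emph{reads} $(\tau_i)$.

\begin{proof}
Extend the given condition to a $p_0$ whose support contains a lim-sup index and
which satisfies $\nor(p_0,n)\ge3L_n$ for all even $n$. The latter is achieved by
freezing finitely many levels.

\smallskip\noindent\emph{1. The fusion.}
Stage $k$ starts with a level $h_k$ and a condition $p_k$ that is modest below
$h_k$. Apply Lemma~\ref{lem:step}, with $h=h_k$ and $j=k+3$, successively to all
pairs $(s,\tau_i)$ with $s\in\poss(p_k,{<}h_k)$ and $i\le h_k$. In the resulting
condition pick a lim-sup index $\alpha_k$, and an odd $n_k\ge h_k$ at which the
creature of $\alpha_k$ has norm at least $k$. Put $h_{k+1}=n_k+1$, and shrink
all other lim-sup creatures at levels in $[h_k,h_{k+1})$ to singletons. This
gives $p_{k+1}$. By bookkeeping, we let each lim-sup index that ever enters the
support be $\alpha_k$ for infinitely many $k$.

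An even level $n$ can change only at stages $k$ with $h_k\le n$, hence in at
most $(n+1)^2P_n\le L_n$ applications of the lemma. The estimate in the lemma
therefore gives:
\begin{equation}\label{eq:loss}
\parbox{0.82\textwidth}{If $\nor(p_k,n)\ge(k+3)L_n$, then from stage $k$ on the
norm at level $n$ never falls below $(k+2)L_n$.}
\end{equation}
For $k=0$ this shows that the hypothesis of the lemma always holds.

The $p_k$ are $\le^0$-decreasing, and all later ones agree with $p_k$ below
$h_k$. Define their limit $q$ on the union of the supports: $u^q_n$ is the
eventual value of $u^{p_k}_n$, and $q(n)$ consists of the functions that
restrict to a member of $p_k(n)$ for every $k$. We check Definition~\ref{def:Q}.
Clause (a) follows from \eqref{eq:loss}, whose hypothesis holds, for fixed $k$,
at almost all even $n$. Clause (b) holds since the sets $u_n$ only grow, and (c)
holds by the bookkeeping. So $q$ is a condition, and $q\le^0p_k$ agrees with
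$p_k$ below $h_k$.

Moreover, $q$ is modest, $\nor(q,n)\ge2L_n$ for all even $n$, and the active
levels of $q$ are among the $n_k$. By construction, $q$ accepts or rejects
$(s,\tau_i)$ whenever $s\in\poss(q,{<}h_k)$ and $i\le h_k$.

\smallskip\noindent\emph{2. Thinning.}
For $y\in[q]$ let
\[
g_{h_k}(y)=\{i\le h_k: q\text{ accepts }(y\restriction h_{k+1},\tau_i)\},
\]
and let the other $g_m$ be constant. There are at most $k+1\le h_k+1$ active
levels below $h_{k+1}$, so Corollary~\ref{cor:big} applies. It gives a thinning
$p$ of $q$ on which each $g_{h_k}$ depends only on the levels below $h_k$ and
the odd levels. Note that $p$ is modest. We claim:
\begin{equation}\label{eq:reject}
\parbox{0.82\textwidth}{If $i\le h_k$, $t\in\poss(p,{<}h_{k+1})$ and $q$ rejects
$(t\restriction h_k,\tau_i)$, then $q$ rejects $(t,\tau_i)$.}
\end{equation}
Otherwise $q$ accepts $(t,\tau_i)$. Let $F$ consist of the levels below $h_k$
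and the odd levels below $h_{k+1}$. By the choice of $p$, the condition $q$
accepts $(t',\tau_i)$ for every $t'\in\poss(p,{<}h_{k+1})$ that agrees with $t$
on $F$. So each of these finitely many $p\wedge t'$ settles $\tau_i$. They are
exactly the conditions obtained from $r=p\wedge(t\restriction F)$ by freezing
the even levels below $h_{k+1}$. Hence $r$ settles $\tau_i$. But
$r\le^{h_k}q\wedge(t\restriction h_k)$, contrary to rejection.

\smallskip\noindent\emph{3. Nothing is rejected.}
Suppose that $q$ rejects $(s,\tau_i)$, where $s\in\poss(p,{<}h_k)$ and
$i\le h_k$. Take $r\le p\wedge s$ deciding $\tau_i$, and $l\ge k$ with
$r\le^{h_l}q$. After freezing $r$ below $h_l$ we have $r\le^{h_l}q\wedge t$ for
some $t\in\poss(p,{<}h_l)$ extending $s$. Thus $q$ does not reject $(t,\tau_i)$.
This contradicts \eqref{eq:reject}, applied $l-k$ times.

Given $i$, let $k$ be least with $i\le h_k$. We have shown that $p\wedge s$
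settles $\tau_i$ for each of the finitely many $s\in\poss(p,{<}h_k)$. So for
some $m$, every way of freezing in $p$ the levels below $h_k$ and the even
levels below $m$ decides $\tau_i$. Let $f_i(y)$ be the value decided when we
freeze according to $y$. These freezings are predense below $p$, which gives
(1), and (2) is clear. Finally $k\le i$, and there are at most $k$ active levels
below $h_k$. This gives (3).
\end{proof}

\section{The main theorem and two upper bounds}\label{sec:main}

\subsection{The main theorem}
\begin{thm}[Fischer, Goldstern, Kellner, Shelah]\label{thm:main}
Assume CH. Let $\kappa_\nm$, $\kappa_\nn$, $\kappa_\cn$, $\kappa_\sk$ be
infinite cardinals, each satisfying $\kappa^{\aleph_0}=\kappa$, with
$\max(\kappa_\nm,\kappa_\nn)\le\kappa_\cn\le\kappa_\sk$. Then some forcing
preserves all cardinals and cofinalities and forces
\begin{enumerate}
\item $\mathfrak d=\cov(\NULL)=\aleph_1$,
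\item $\non(\MEAGER)=\cof(\MEAGER)=\kappa_\nm$,
\item $\non(\NULL)=\kappa_\nn$,
\item $\cof(\NULL)=\kappa_\cn$,
\item $2^{\aleph_0}=\kappa_\sk$.
\end{enumerate}
\end{thm}
We use $\QQ$, with index sets $\Xi_\nm,\Xi_\nn,\Xi_\cn,\Xi_\sk$ of sizes
$\kappa_\nm,\kappa_\nn,\kappa_\cn,\kappa_\sk$.

By Theorem~\ref{thm:read}, for each $\omega$-sequence of ordinals in $V[G]$
there is a sequence of finite sets in $V$ that contains it pointwise. So
$\aleph_1$ is preserved and $\QQ$ is $\omega^\omega$-bounding. With
Lemma~\ref{lem:cc} it follows that all cofinalities and cardinals are preserved,
and CH in $V$ gives $\mathfrak d=\aleph_1$ in $V[G]$.

Let $\Xi_0\subseteq\Xi$ be an infinite set in $V$. Call a sequence in $V[G]$
\emph{read from $\Xi_0$} if it has the form $(g_i(\yy))_{i\in\omega}$, where
$(g_i)\in V$ and each $g_i$ is a function of finitely many of the $y_\alpha(n)$
with $\alpha\in\Xi_0$, with hereditarily finite values. (Clopen sets are
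identified with their finite codes.) There are only $|\Xi_0|$ such functions, so
\begin{equation}\label{eq:count}
\text{at most }(|\Xi_0|^{\aleph_0})^V\text{ sequences are read from }\Xi_0.
\end{equation}
By Theorem~\ref{thm:read} every real is read from $\Xi$, whence
$2^{\aleph_0}\le\kappa_\sk$. Conversely, $\yy_\alpha\ne\yy_\beta$ for distinct
$\alpha,\beta\in\Xi_\sk$: at a level $n$ with $p(\alpha,n)=\{0,1\}$ we can fix
the value at $\beta$ and then choose the other value at $\alpha$. This proves
(5).

By Fact~\ref{fact:zfc}(1) we have $\cof(\MEAGER)=\non(\MEAGER)$. The upper
bounds in (2), (3), (4) are Lemmas~\ref{lem:nmup}, \ref{lem:nnup}
and~\ref{lem:cnup}. The lower bounds and the value of $\cov(\NULL)$ are
Corollaries~\ref{cor:nmlow} and~\ref{cor:low}.

\subsection{The Silver part: $\cof(\NULL)\le\kappa_\cn$}
\begin{lem}\label{lem:cnup}
In $V[G]$, every $x\in\omega^\omega$ is captured by a slalom read from
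$\Xi\setminus\Xi_\sk$. Hence $\cof(\NULL)\le\kappa_\cn$.
\end{lem}
\begin{proof}
Let $p\in G$ read names for the $x(i)$, with functions $f_i$. Let $g_i(y)$ be
the set of all $f_i(y')$, where $y'\in[p]$ differs from $y$ only at
$\sk$-levels. Then $g_i$ ignores the $\sk$-levels, and $|g_i(y)|\le2^i$ by
Theorem~\ref{thm:read}(3). So $(g_i(\yy))_{i\in\omega}$ is the required slalom.
Now use \eqref{eq:count} and Fact~\ref{fact:zfc}(3).
\end{proof}

\subsection{Guessing the lim-sup part: $\non(\MEAGER)\le\kappa_\nm$}
\begin{lem}\label{lem:nmup}
In $V[G]$, every $x\in\omega^\omega$ agrees infinitely often with some
$z\in\omega^\omega$ read from $\Xi_\nm$. Hence $\non(\MEAGER)\le\kappa_\nm$.
\end{lem}
\begin{proof}
Partition $\omega$ into consecutive intervals $J_n$ with $|J_n|=P_n$. Let
$p\in G$ read names for the $x\restriction J_n$, with functions $f_n$ and levels
$h_k$. For each $n$ of the form $h_k$, enumerate
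$\prod\{p(l):l<n\text{ odd}\}$ in $V$ as $(t_j)_{j\in J_n}$, allowing
repetitions. By Theorem~\ref{thm:read}(2), we can evaluate $f_n$ from $t_j$ and
the even levels of $\yy$. The result is a function on $J_n$; let $z(j)$ be its
value at $j$. On the other intervals let $z$ be $0$.

Then $z$ is read from $\Xi_\nm$. Each $J_{h_k}$ contains a $j$ for which $t_j$
agrees with $\yy$, and for this $j$ we have $z(j)=x(j)$. Now use
\eqref{eq:count} and Fact~\ref{fact:zfc}(2).
\end{proof}

\section{The $\nm$ part: $\non(\MEAGER)\ge\kappa_\nm$}\label{sec:nm}

Let $\Omega=\prod_nW_n$, with the product of the uniform measures. Each $W_n$ is
a power of $2$, so binary notation identifies $\Omega$ with $2^\omega$, both as
a topological space and as a measure space. For $\alpha\in\Xi_\nm$ the following
set is meager:
\[
M_\alpha=\{x\in\Omega: x(n)\ne\yy_\alpha(n)\text{ for almost all even }n\}.
\]

\begin{lem}
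In $V[G]$, each $x\in\Omega$ lies in $M_\alpha$ for all but countably many
$\alpha\in\Xi_\nm$.
\end{lem}
\begin{proof}
Let $\dot x$ be a name for an element of $\Omega$. Some $p\in G$ reads
$(\dot x(n))_{n\in\omega}$, with functions $f_n$. Working in $V$, we show that
$p$ forces $\dot x\in M_\alpha$ for every $\alpha\in\Xi_\nm\setminus\supp(p)$.

Any extension of $p$ has a modest extension $q$ with $\alpha\in\supp(q)$, by
Theorem~\ref{thm:read}. We regard $f_n$ as a function on $[q]$; it does not use
the index $\alpha$. For even $n$ let $g_n(y)$ be the truth value of
``$f_n(y)=y_\alpha(n)$''. This depends on at most $n$ odd levels. So
Corollary~\ref{cor:big} gives a thinning $q'$ on which $g_n$ ignores level $n$,
for all even $n$.

Suppose that $\alpha\in u^{q'}_n$ and that $g_n(y)$ is true for some $y\in[q']$.
Then it stays true when $y(n)$ is replaced by any $a\in q'(n)$. So for
$a\in q'(n)$ the value $a(\alpha)$ is determined by the other values of $a$,
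contradicting Lemma~\ref{lem:creature}(1). Thus $q'$ forces
$\dot x(n)\ne\yy_\alpha(n)$ whenever $\alpha\in u^{q'}_n$, which holds for
almost all even $n$.
\end{proof}

\begin{cor}\label{cor:nmlow}
In $V[G]$ we have $\non(\MEAGER)\ge\kappa_\nm$.
\end{cor}
\begin{proof}
For a set of fewer than $\kappa_\nm$ points there are fewer than $\kappa_\nm$
exceptional indices in all. So one $M_\alpha$ contains the whole set.
\end{proof}

\section{The $\nn$ and $\cn$ parts}\label{sec:nncn}

For $\alpha\in\Xi_\nn$ the set $\yy_\alpha(n)\subseteq W_n$ has relative size
$2^{-n}$. By the Borel--Cantelli lemma,
\[
N_\alpha=\{x\in\Omega: x(n)\in\yy_\alpha(n)\text{ for infinitely many odd }n\}
\]
is null. For $\alpha\in\Xi_\cn$ we make $\yy_\alpha$ an element of
$\omega^\omega$ by giving it the value $0$ at even numbers.

\begin{lem}\label{lem:low}
In $V[G]$:
\begin{enumerate}
\item each $x\in\Omega$ lies in $N_\alpha$ for all but countably many
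$\alpha\in\Xi_\nn$;
\item each slalom $\sigma$ captures $\yy_\alpha$ for only countably many
$\alpha\in\Xi_\cn$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau_n$ name $x(n)$ in case (1) and $\sigma(n)$ in case (2). Let $p\in G$
read $(\tau_n)$, and let $\alpha\notin\supp(p)$ be of the relevant type.
Consider any $q\le p$ with $\alpha\in\supp(q)$. There are arbitrarily large odd
$n$ with $\nor(q(\alpha,n))\ge1$. For such an $n$ we can extend $q$ so as to
decide $\tau_n$ without changing $q(\alpha,n)$, because $\tau_n$ is determined
by finitely many values $\yy_\beta(l)$ with $\beta\in\supp(p)$.

In case (1) we have $\varphi(q(\alpha,n))>1$, so some $a\in q(\alpha,n)$
contains the decided value. In case (2) we have $|q(\alpha,n)|\ge B_n>2^n$, so
some $a\in q(\alpha,n)$ lies outside the decided set. Shrink $q(\alpha,n)$ to
$\{a\}$. By density, there are infinitely many odd $n$ with
$x(n)\in\yy_\alpha(n)$ in case (1), and with $\yy_\alpha(n)\notin\sigma(n)$ in
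case (2).
\end{proof}

\begin{cor}\label{cor:low}
In $V[G]$ we have $\non(\NULL)\ge\kappa_\nn$, $\cov(\NULL)=\aleph_1$ and
$\cof(\NULL)\ge\kappa_\cn$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:low}(1), each set of fewer than $\kappa_\nn$ points is
contained in one $N_\alpha$, and any $\aleph_1$ of the $N_\alpha$ cover
$\Omega$. By Lemma~\ref{lem:low}(2), fewer than $\kappa_\cn$ slaloms cannot
capture all $\yy_\alpha$ with $\alpha\in\Xi_\cn$, so Fact~\ref{fact:zfc}(3)
applies.
\end{proof}

\section{Counting and measure: $\non(\NULL)\le\kappa_\nn$}\label{sec:count}

Outside the $\nn$-levels, $\varphi_n$ is the counting measure. This lets us
remove the dependence of a null set on the $\nm$- and $\cn$-indices in one
argument. That is why the order of $\kappa_\nm$ and $\kappa_\nn$ plays no role.

\subsection{Intersecting sets of positive measure}
The first lemma is essentially that of \cite[Section~9.1]{FGKS}, where its proof
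is attributed to W.~B.~Johnson.

\begin{lem}\label{lem:inter}
Let $(H_a)_{a\in A}$ be a nonempty finite family of sets of measure at least
$\delta>0$ in a probability space. Then there is a $D\subseteq A$ with
$|D|\ge\delta|A|/2$ such that $\bigcap_{a\in D}H_a$ has measure at least
$\delta2^{-|A|-1}$.
\end{lem}
\begin{proof}
For a point $z$ let $D_z=\{a:z\in H_a\}$. The mean of $|D_z|/|A|$ is at least
$\delta$, so $|D_z|\ge\delta|A|/2$ on a set of measure at least $\delta/2$.
Split this set according to the at most $2^{|A|}$ values of $D_z$, and take a
piece of largest measure.
\end{proof}

Given a modest $q$, write $y\sim y'$ if $y,y'\in[q]$ agree at all $\nn$-levels
of $q$.

\begin{lem}\label{lem:finite}
Let $q$ be modest. Let $E$ be a local function on $[q]$ that ignores the
$\sk$-levels and whose values are clopen subsets of $2^\omega$ of measure at
least $1/2$. Then $q$ has a thinning $q'$ such that
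\begin{equation}\label{eq:nonempty}
\bigcap\{E(y'):y'\in[q'],\ y'\sim y\}\ne\emptyset\quad\text{for all }y\in[q'].
\end{equation}
\end{lem}
\begin{proof}
Say $E$ depends only on the levels below $m$. By induction on $n\le m$ we shrink
the box $[q]$ and define a function $E_n$ on the current box $\prod_lA_l$ such
that
\begin{itemize}
\item $E_n(y)$ is a clopen subset of $E(y)$ of measure at least $2^{-P_n}$;
\item $E_n$ ignores the levels $\ge m$, the $\sk$-levels, and all levels below
$n$ other than $\nn$-levels.
\end{itemize}
Start with $E_0=E$. If $n$ is an $\nn$- or $\sk$-level, let $E_{n+1}=E_n$.

Otherwise let $S=\prod_{l<n}A_l$. For $a\in A_n$ and $t\in\prod_{l>n}A_l$ put
\[
H^t_a=\prod_{s\in S}E_n(s^\frown a^\frown t)\subseteq(2^\omega)^S.
\]
This set has product measure at least $\delta=2^{-P_n^2}$. Fix an ordering of
the subsets of $A_n$, and let $D(t)$ be the first one that satisfies
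Lemma~\ref{lem:inter} for $(H^t_a)_{a\in A_n}$. The function $t\mapsto D(t)$ is
local, ignores the $\sk$-levels and has at most $2^{Z_n}\le2^{P_{n+1}}$ values.
By Lemma~\ref{lem:big} we can shrink the levels above $n$ so that it becomes
constant, say with value $D$. Replace $A_n$ by $D$, and set
\[
E_{n+1}(s^\frown a^\frown t)=\bigcap_{b\in D}E_n(s^\frown b^\frown t).
\]
The product of these sets over $s\in S$ is $\bigcap_{b\in D}H^t_b$. So each of
them has measure at least $\delta2^{-Z_n-1}$, which is at least $2^{-P_{n+1}}$
by \eqref{eq:P}. This completes the inductive step.

Altogether, level $n$ is shrunk at most $n$ times at the cost of a factor
$2^{P_n^2}$, and at most once at the cost of a factor $2^{P_n^2+1}$. Since
$(n+1)P_n^2+1\le L_n$, the final box is a thinning $q'$. On it $E_m$ depends
only on the $\nn$-levels, so the intersection in \eqref{eq:nonempty} contains
the nonempty set $E_m(y)$.
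\end{proof}

\subsection{Compactness}
\begin{lem}\label{lem:nnup}
In $V[G]$, for each null set $N\subseteq2^\omega$ there is a sequence $(C^*_i)$
of clopen sets, read from $\Xi_\nn$, with
$N\subseteq\bigcup_iC^*_i\ne2^\omega$. Hence $\non(\NULL)\le\kappa_\nn$.
\end{lem}
\begin{proof}
There are clopen sets $C_i$ of measure at most $4^{-i-1}$ whose union contains
$N$. To see this, cover $N$ by disjoint basic clopen sets of total measure at
most $1/4$, and group them into consecutive finite blocks so that the sets after
block $i$ have total measure at most $4^{-i-2}$.

Fix names $\dot C_i$ for these sets, forced to be clopen and to obey the same
bounds. The conditions $q$ that read $(\dot C_i)$ are dense. So it suffices to
find, for such a $q$ with functions $f_i$, an extension forcing that
$\bigcup_i\dot C_i$ has a cover as in the statement. Let $f'_i(y)$ be the union
of all $f_i(y')$, where $y'\in[q]$ differs from $y$ only at $\sk$-levels. By
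Theorem~\ref{thm:read}(3), its measure is at most $2^i4^{-i-1}=2^{-i-2}$. So for
each $m$, Lemma~\ref{lem:finite} applies to
\[
E^m(y)=2^\omega\setminus\bigcup_{i<m}f'_i(y).
\]

The thinnings of $q$ form a product of finite sets, hence a compact space. Let
$T_m$ be the set of thinnings that satisfy \eqref{eq:nonempty} for $E^m$. The
$T_m$ are nonempty and decreasing, and they are closed because $E^m$ is local.
Choose $q'\in\bigcap_mT_m$, and for $y\in[q']$ put
\[
g_i(y)=\bigcup\{f'_i(y'):y'\in[q'],\ y'\sim y\}.
\]
This is a local function with clopen values that depends only on the
$\nn$-levels. By the choice of $q'$, no finite union $\bigcup_{i<m}g_i(y)$ is
all of $2^\omega$. So $q'$ forces that the sets $C^*_i=g_i(\yy)$ form a sequence
read from $\Xi_\nn$, that $\dot C_i\subseteq C^*_i$, and, as $2^\omega$ is
compact, that $\bigcup_iC^*_i\ne2^\omega$.

For the last assertion, work in $V[G]$. For each sequence of clopen sets that is
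read from $\Xi_\nn$ and does not cover $2^\omega$, choose a point outside its
union. By \eqref{eq:count} we choose at most $\kappa_\nn$ points, and no null
set contains all of them.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
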